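\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{Testing Clique-Freeness in General Graphs:\\ Asymptotically Tight Query Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study testing $K_t$-freeness in the general graph model, where an algorithm makes degree, neighbor and pair queries, and distance is measured relative to the number of edges. The query complexity has been open since the work of Alon, Kaufman, Krivelevich and Ron [SIDMA 2008] on subgraph-freeness in this model. To our knowledge, the best published lower bound for any fixed clique is $\Omega(\sqrt n)$.

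\smallskip\noindent
We determine the exponent up to an additive $O(1/t^2)$. For sufficiently small constant distance, the complexity is $n^{2-4/t\pm O(1/t^2)}$ on graphs with $n$ vertices. On graphs with at most $m$ edges, where $n^{1+2/t}\le m\le n^{2-1/t}$, it is $m^{1-3/(2t)\pm O(1/t^2)}$. The testers have one-sided error. The lower bounds hold for adaptive testers with two-sided error, even if they can sample random edges.

\smallskip\noindent
The hard graphs come from a random instance of $t$-SUM, encoded as a Behrend-type graph and then randomly sparsified.
\end{abstract}

\section{Introduction}

Subgraph-freeness is one of the central problems of property testing. A graph with $n$ vertices and $m$ edges is \emph{$\eps$-far} from $H$-free if more than $\eps m$ edges must be deleted to destroy all copies of $H$. A tester must distinguish such graphs from $H$-free graphs. A number of queries independent of $n$ suffices when $m=\Omega(n^2)$~\cite{AFKS00}, and also in the bounded-degree model~\cite{GR02}.

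Alon, Kaufman, Krivelevich and Ron~\cite{AKKR08} (henceforth AKKR) showed that the densities in between behave differently. For every non-bipartite $H$, they proved that about $n^{1/3}$ queries are needed at all average degrees up to $n^{1-o(1)}$. At the worst density their lower bound is $\Omega(\sqrt n)$. For triangles they also gave a tester making $\widetilde O(n^{6/7})$ queries. Rast~\cite{Ras06} and Gugelmann~\cite{Gug06} narrowed the gap for triangles at some densities, and Espuny D\'iaz, Joos, K\"uhn and Osthus~\cite{EJKO19} gave bounds for general patterns and for hypergraphs.

For larger cliques the gap is much wider. We know of no published lower bound above $\Omega(\sqrt n)$, while the natural sampling testers approach $n^2$ queries as the clique grows. These testers make little use of adaptivity, and they ignore the structure that a dense graph with few cliques must have.
\begin{center}
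\emph{How many queries does it take to test $K_t$-freeness in general graphs?}
\end{center}
We show that the answer is $n^{2-4/t\pm O(1/t^2)}$. Simple sampling saves a factor of about $n^{4/t}$ over reading the adjacency matrix, and no tester can improve the constant $4$.

\subsection{Model and formal statements of the results}

The input is a simple undirected graph on a known vertex set. We consider two access models.
\begin{itemize}[noitemsep]
\item \emph{Standard model.} A query returns the degree of a vertex, returns the $i$th neighbor of a vertex, or reports whether a given pair is an edge~\cite{PR02,KKR04}.
\item \emph{Random edge samples.} In addition, a query may return a uniformly random edge.
\end{itemize}
An \emph{$\eps$-tester} is given the numbers of vertices and edges. It accepts $K_t$-free graphs, and rejects $\eps$-far graphs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a $K_t$-free graph. Both $t$ and $\eps$ are fixed.

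In the following theorems, $C$ and $t_0$ are absolute constants, and $\eps_t>0$ depends only on $t$.

\begin{theorem}\label{thm:n}
Consider testing $K_t$-freeness of graphs with $n$ vertices.
\begin{enumerate}[label=(\alph*),noitemsep]
\item For $t\ge4$ and $\eps>0$, there is a one-sided $\eps$-tester in the standard model that makes $O_{t,\eps}(n^{\nu_t})$ queries, where
\[
\nu_t=\frac{2(t-1)(t-2)}{t^2-t-1}=2-\frac4t+O(t^{-2}).
\]
\item For $t\ge t_0$, $\eps\le\eps_t$ and large $n$, every $\eps$-tester needs $n^{2-4/t-C/t^2}$ queries, even with two-sided error and random edge samples.
\end{enumerate}
\end{theorem}

Our hard graphs have about $n^{2-1/t}$ edges. They also give the dependence on the number of edges.

\begin{theorem}\label{thm:m}
Consider testing $K_t$-freeness of graphs with $n$ vertices and at most $m$ edges.
\begin{enumerate}[label=(\alph*),noitemsep]
\item For $t\ge4$ and $\eps>0$, there is a one-sided $\eps$-tester that makes $O_{t,\eps}(m^{\gamma_t})$ queries with random edge samples, and $O_{t,\eps}(n+m^{\gamma_t})$ queries without them, where
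\[
\gamma_t=\frac{2(t-1)(t-2)}{t(2t-3)}=1-\frac3{2t}+O(t^{-2}).
\]
\item For $t\ge t_0$, $\eps\le\eps_t$ and large $m\le n^{2-1/t}$, every $\eps$-tester needs $m^{1-3/(2t)-C/t^2}$ queries, even with two-sided error and random edge samples.
\end{enumerate}
\end{theorem}

\begin{remark}
These theorems settle the asymptotics of the exponent, and not its exact value for a fixed $t$. The constants $C$ and $t_0$ are large and unoptimized, so we obtain no new lower bound for small cliques such as triangles. The proof gives $\eps_t=2^{-O(t^2)}$.
\end{remark}

\subsection{Main ideas}

\noindent\textbf{The tester.}
A far graph has $\Omega(m)$ edge-disjoint cliques. If many of them contain a vertex of degree at most $D$, we sample such a vertex and query all pairs among about $D^{1-1/(t-1)}$ of its neighbors. Otherwise, we sample the high-degree vertices at rate about $m^{-1/t}$ and query all pairs among them. Balancing the two costs gives the upper bounds. This is a direct extension of the known triangle testers, and our main contribution is the lower bound.

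\medskip\noindent\textbf{The hard graphs.}
The tester is slowest at edge density $p\approx n^{-1/t}$. We want a graph of this density in which a typical edge lies in $O(1)$ cliques. A purely random graph has this property only when $p$ is at most about $n^{-2/t}$. At that density, the common neighborhood of an edge can be read with about $n^{2-8/t}$ queries.

We therefore restrict the cliques in two stages. First, every vertex gets a random vector label from a set of size about $n^{t/2}$. A Behrend-type adjacency rule forces the labels of any clique to sum to zero, at almost no cost in density. About $n^{t/2}$ \emph{candidates} remain. Second, each edge is retained with probability $p$, which leaves about $pn^2$ cliques. We make no attempt to hide the labels. What the algorithm does not know is which candidates survived.

\medskip\noindent\textbf{Small sets contain few near-cliques.}
An algorithm could use the labels and its earlier answers to find a vertex set that is unusually rich in nearly complete candidates. Lemma~\ref{lem:count} shows that no such set exists. A direct union bound is difficult, because the label equations of many candidates on few vertices are highly dependent. We use sunflowers to extract a subfamily in which each equation has a fresh variable, and whose size is an absolute constant fraction of the number of vertices. That this fraction is independent of $t$ is what gives the error term $O(1/t^2)$.

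\medskip\noindent\textbf{Handling adaptivity.}
Consider a candidate at the moment when all but $6t$ of its pairs have been examined and found present. It is a clique with conditional probability $p^{6t}\approx n^{-6}$. Using the counting lemma, we show that $\alpha^2n^2$ queries bring only about $\alpha^tn^8$ candidates to this point. Finding a clique thus needs $\alpha^t\ge n^{-2}$, up to lower-order terms. A parity constraint on each clique turns this into a lower bound for two-sided testing.

\subsection{Further related work}

\noindent\emph{Testing subgraph-freeness.}
Levi~\cite{Lev21} related testing triangle-freeness to arboricity, and Levi and Meiri~\cite{LM25} gave tolerant clique-freeness testers whose cost is polynomial in the arboricity. Eden, Levi and Ron~\cite{ELR24} studied cycles in graphs of bounded arboricity. Testers that sample a neighborhood or an induced subgraph appear in~\cite{AKKR08,EJKO19}, and substituting $t=3$ in $\gamma_t$ gives Rast's exponent $4/9$. We sample high-degree vertices by rejection from random edges and then query pairs among them, as Beretta, Chakrabarty and Seshadhri~\cite{BCS26} do for estimating the average degree. Reductions from finding a subgraph to two-sided testing, through local constraints on its copies, appear in AKKR and in Fei~\cite{Fei26}.

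\smallskip\noindent\emph{Encoding equations by cliques.}
Our label graph uses ideas of Salem and Spencer~\cite{SS42} and Behrend~\cite{Beh46}, which entered graph theory through Ruzsa and Szemer\'edi~\cite{RS78}. Abboud, Lewi and Williams~\cite{ALW14} reduced $t$-SUM to $t$-Clique by expanding the squared norm of a sum into pairwise terms. Lemma~\ref{lem:labels} is a symmetric version of that encoding.

\smallskip\noindent\emph{Finding cliques in random graphs.}
The subgraph query problem asks how many adaptive pair queries it takes to find a given subgraph in an Erd\H os--R\'enyi graph~\cite{CFGH19,FGNRT20,ABHM21}. Counting partial copies and paying for their unexamined edges is a standard method there. Our setting also has a known arithmetic structure and neighbor queries.

\subsection{Questions for future work}

\begin{question}
What is the exact exponent for a fixed $t$? Is it $\nu_t$?
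\end{question}
Some loss seems inherent in our construction, since restricting the labels to a small region makes a zero sum more likely.

\begin{question}
Is the exponent $2-(4+o(1))/t$ for almost every pattern $H$ on $t$ vertices?
\end{question}

\section{Preliminaries}

We write $\tau=\binom t2$. A \emph{clique} always means a copy of $K_t$. Logarithms are natural, and ``whp'' means with probability $1-o(1)$ as $n\to\infty$ with $t$ fixed. We use the following standard facts.

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $X$ is a sum of independent indicators with mean at most $a$, then $\Pr[X\ge a+\lambda]\le\exp(-\lambda^2/(2a+\lambda))$ for all $\lambda>0$.
\end{fact}

\begin{fact}[Sunflower lemma~\cite{ER60}]\label{fact:sunflower}
Among any more than $k!(r-1)^k$ distinct sets of size $k$, there are $r$ whose pairwise intersections all equal the same set. This set is the \emph{kernel}, and the remainders of the $r$ sets are the \emph{petals}.
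\end{fact}

\begin{fact}[Shearer's inequality~\cite{CGFS86}]\label{fact:shearer}
Let $\mathcal A$ be a finite set of $k$-tuples, and let $\mathcal A_{jj'}$ be its projection to coordinates $j,j'$. Then $|\mathcal A|^{k-1}\le\prod_{j<j'}|\mathcal A_{jj'}|$.
\end{fact}

\subsection{The label graph}

The following lemma is proved in Appendix~\ref{app:labels}.

\begin{lemma}\label{lem:labels}
Fix $t\ge3$ and $\eta>0$. For every large $X$, there is a graph on a set $\cL$ of integer vectors, of size $L$ with $X\le L=O_{t,\eta}(X)$, and there are $\omega,\kappa\in(0,1]$, such that:
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every vector has exactly $\omega L$ neighbors.
\item If $x_1,x_2$ are adjacent and $x_3,\dots,x_t$ are independent and uniform in $\cL$, then $x_1,\dots,x_t$ are pairwise adjacent with probability exactly $\kappa$.
\item Any $t$ pairwise adjacent vectors sum to zero.
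\item $\omega\ge L^{-\eta}$ and $L^{-1-\eta}\le\kappa\le L^{-1}$.
\end{enumerate}
\end{lemma}

\section{Testing clique-freeness by sampling}\label{sec:upper}

In this section $m$ is the exact number of edges, and hidden constants depend on $t$ and $\eps$. We assume that $m$ exceeds a large constant, since otherwise $O(1)$ edge samples reveal the whole graph with probability $0.9$. To \emph{draw} a vertex means to take a random endpoint of a random edge. This returns $v$ with probability $\deg(v)/2m$. Given $D$, call a vertex \emph{light} if its degree is at most $D$, and \emph{heavy} otherwise.

\begin{algorithm}[ht]
\caption{\textsc{TestCliqueFree}$(\eps,D)$}\label{alg:test}
\begin{algorithmic}[1]
\State $\beta\gets\eps/\tau$; \ $P\gets\lceil\beta m/2\rceil$; \ $\rho\gets(20/P)^{1/t}$
\For{$\lceil32/\beta\rceil$ iterations}
  \State Draw a vertex $v$.
  \If{$v$ is light}
    \State Select each neighbor independently with probability $\min\{1,(24/(\beta\deg v))^{1/(t-1)}\}$.
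    \State Query all pairs of selected neighbors.
  \EndIf
\EndFor
\State Draw a Poisson number of vertices, with mean $-(2m/D)\log(1-\rho)$.
\State Keep each draw of a heavy vertex $v$ with probability $D/\deg(v)$.
\State Query all pairs of kept vertices.
\State Reject if and only if a clique has been seen.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:tester}
Let $t\ge4$ and $D\ge m^{1/3}$, and let $h$ be the number of heavy vertices. Algorithm~\ref{alg:test} rejects every $\eps$-far graph with probability at least $0.9$. Its expected number of queries is
\[
O\big(D^{2(t-2)/(t-1)}+m^{1-1/t}/D+h^2m^{-2/t}\big).
\]
\end{lemma}
\begin{proof}
By Poisson splitting, each heavy vertex is kept independently with probability $\rho$. The query bound follows.

Take a maximal family of edge-disjoint cliques. Deleting its edges destroys all cliques, so in an $\eps$-far graph it has at least $\beta m$ members.

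Suppose that at least half of them contain a light vertex. Let $k(v)\le\deg(v)$ count the members through $v$. Vertices with $k(v)<\beta\deg(v)/8$ contribute at most $\beta m/4$ to $\sum_vk(v)$. Hence the light vertices with $k(v)\ge\beta\deg(v)/8$ have total degree at least $\beta m/4$, and an iteration draws one with probability at least $\beta/8$. The members through $v$ are otherwise vertex-disjoint, so one of them is then selected with probability at least $1-e^{-3}$. The loop therefore finds a clique with probability at least $0.9$.

Otherwise, fix $P$ members that have only heavy vertices. The number of them that are entirely kept has mean $P\rho^t=20$. Two members share at most one vertex, and each vertex lies in at most $h\le2m/D$ of them. So the variance is at most $20+Pth\rho^{2t-1}$. By Chebyshev's inequality, none is kept with probability at most
\[
\frac1{20}+\frac{th}{P\rho}=\frac1{20}+O\Big(\frac{m^{1/t}}D\Big)\le0.1.\qedhere
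\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:n}(a) and~\ref{thm:m}(a)]
Take $D=m^{(t-1)^2/(t(2t-3))}$. Since $h\le2m/D$, all three terms in Lemma~\ref{lem:tester} are $O(m^{\gamma_t})$.

Alternatively, take $D=n^{(t-1)^2/(t^2-t-1)}$. Since $hD/2\le m\le n^2$ and $h\le n$, the last two terms are $O(n^{2-2/t}D^{-2/t})$. All three terms are then $O(n^{\nu_t})$.

Both choices satisfy $D\ge m^{1/3}$. Accepting once ten times the expected bound has been spent gives a worst-case bound. In the standard model, we first query all $n$ degrees, after which draws are free. Finally, $\nu_t>1$ for $t\ge4$.
\end{proof}

\section{A random graph with well-spread cliques}\label{sec:graph}

From now on, $t$ exceeds a large absolute constant and $n$ is large in terms of $t$. Here $n$ is the size of one vertex class; the final instances will have $4tn$ vertices. Constants in $O(\cdot)$ are absolute unless there is a subscript. We write
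\[
A\lesssim B\quad\text{if}\quad A\le n^{O(1/t)}B.
\]
This notation absorbs all factors of the form $(\log n)^{O_t(1)}$.

\subsection{The construction}

Apply Lemma~\ref{lem:labels} with $X=n^{t/2+3}$ and $\eta=t^{-4}$. Let $\delta=1/(100\tau)$, and define $p$ by
\[
n^{t-2}\kappa\,p^{\tau-1}=\delta.
\]
Then $p^{\tau-1}=n^{-(t-10)/2+O(t^{-3})}$, and $\tau-1=(t^2-t-2)/2$. It follows that
\begin{equation}\label{eq:params}
p=n^{-1/t+9/t^2+O(t^{-3})}\ge n^{-1/t},\qquad
\omega=n^{-O(t^{-3})},\qquad
n^2\lesssim\frac{n^tp^\tau}{L}\lesssim n^2.
\end{equation}

Let $V$ be the disjoint union of classes $V_1,\dots,V_t$, each of size $n$. Give each vertex an independent uniform \emph{label} from $\cL$. Independently, toss a \emph{coin} for each pair of vertices, making the pair \emph{open} with probability $p$. The graph $\Gamma$ consists of the open pairs whose endpoints lie in different classes and have adjacent labels.

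\begin{definition}
A \emph{tuple} is an element $c$ of $V_1\times\dots\times V_t$, also viewed as a set. It is a \emph{candidate} if its labels are pairwise adjacent. A \emph{pattern} is a graph $F$ on the \emph{positions} $[t]$ with exactly $\tau-6t$ edges. An \emph{$F$-copy} is a candidate $c$ such that $c_ic_j$ is open for all $ij\in F$.
\end{definition}

A clique of $\Gamma$ is an $F$-copy for every $F$. The expected number of cliques is
\[
\mu=n^t\omega\kappa p^\tau=\delta\omega pn^2.
\]
By Lemma~\ref{lem:labels}(c), any $t-1$ labels of a candidate determine the last one. This gives the following.

\begin{fact}\label{fact:fresh}
Suppose each tuple in a sequence $c^1,\dots,c^\ell$ has a vertex that lies in no earlier tuple. Then all of them are candidates with probability at most $L^{-\ell}$.
\end{fact}

\subsection{The cliques are nearly edge-disjoint}

\begin{lemma}\label{lem:overlap}
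Whp, for every pattern $F$, any two distinct $F$-copies share fewer than $34$ vertices.
\end{lemma}
\begin{proof}
Let $34\le j<t$. By Fact~\ref{fact:fresh} and~\eqref{eq:params}, the expected number of pairs of $F$-copies sharing exactly $j$ vertices is at most
\[
2^tn^{2t-j}p^{2(\tau-6t)-\binom j2}L^{-2}\lesssim n^{16-j+\binom j2/t}\le n^{16-j/2}\le n^{-1}.
\]
Now sum over $j$ and $F$.
\end{proof}

\begin{lemma}\label{lem:cliques}
With probability at least $0.95$, both of the following hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\Gamma$ has at least $\mu/3$ edge-disjoint cliques.
\item Every clique $c$ of $\Gamma$ can be assigned a set $P(c)$ of at least $\tau-28$ of its edges, so that these sets are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on some tuples being cliques, and call their vertices \emph{old}. Fix $j$ old vertices, where $3\le j<t$. The expected number of cliques whose old vertices are exactly these is at most
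\[
w_j:=n^{t-j}p^{\tau-\binom j2}/L\lesssim n^{2-j+\binom j2/t}.
\]
Since $j(j-1)\le(j-2)(j+3)$, we have $\binom j2/t\le0.6(j-2)$. Thus
\begin{equation}\label{eq:w}
w_j\le n^{-0.35(j-2)}.
\end{equation}
For two old vertices in a common conditioned tuple, the corresponding expectation is at most $n^{t-2}\kappa p^{\tau-1}=\delta$.

\smallskip\noindent\emph{Part (a).}
Condition on one clique. In expectation, at most $t\mu/n$ cliques meet it in exactly one vertex, and at most $\tau\delta+o(1)=0.01+o(1)$ other cliques share an edge with it. Disjoint tuples are independent. So the number of cliques has variance $o(\mu^2)$, and is $(1+o(1))\mu$ whp. By Markov's inequality, with probability $0.98-o(1)$ at most $\mu/2$ cliques share an edge with another. The rest are edge-disjoint.

\smallskip\noindent\emph{Part (b).}
We show that this part holds whp. Given distinct tuples $c^1,\dots,c^s$, list the $\tau$ pairs of $c^1$, then those of $c^2$, and so on. A \emph{chain} is such a sequence, together with indices $\pi_2\le\dots\le\pi_s$, such that $\pi_h\le\tau(h-1)$ and $c^h$ contains the $\pi_h$th pair of the list. Let $j_h\ge2$ be the number of vertices of $c^h$ that lie in earlier tuples. The \emph{excess} of the chain is $\sum_{h\ge2}(j_h-2)$.

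Group the cliques of $\Gamma$ into components under the relation of sharing an edge. Breadth-first search orders each component as a chain. If its excess is at most $6$, then each clique has at most $\binom82=28$ edges in earlier cliques, and we let $P(c)$ consist of its other edges. It is therefore enough to rule out chains of cliques with excess at least $7$ or with length $s^*=\lceil\log^2n\rceil$.

By passing to a shortest prefix, we need only count chains of length at most $s^*$ whose proper prefixes have excess at most $6$. By Lemma~\ref{lem:overlap}, we may also require that their tuples pairwise share fewer than $34$ vertices. Fix $c^1,\dots,c^{h-1}$ and $\pi_h$, and condition on these tuples being cliques. The expected number of cliques that can serve as $c^h$ with $j_h=j$ is at most
\[
\delta\quad(j=2),\qquad (ts^*)^tw_j\quad(3\le j<t),\qquad n^{-3}\quad(j=t).
\]

Only the last bound needs an argument. Take a pair $xy$ of $c^h$ that lies in an earlier tuple, and let $c^g$ be the first such tuple. One possibility is that $c^g$ is the first tuple containing one of the endpoints, say $x$. Each $x$ then allows fewer than $34$ choices of $y$, which gives at most $34t$ pairs. Otherwise both endpoints appeared before $c^g$. Then $j_g\ge3$, since $j_g=2$ would make $xy$ the $\pi_g$th pair of the list. There are at most six such $g$, each with $j_g\le8$, which gives at most $168$ pairs. All remaining pairs of $c^h$ have fresh coins. So the expectation is at most $(ts^*)^tp^{\tau-34t-168}\le n^{-3}$.

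Give a chain the weight $\prod_{h\ge2}n^{\min(j_h-2,7)/3}$. By~\eqref{eq:w}, the expectations for one step, multiplied by its weight and summed over $j$, total at most $2\delta$. There are at most $(e(\tau+1))^{s-1}$ nondecreasing index sequences. Hence the expected total weight of the counted chains of length $s$ is at most
\[
\mu\,\big(2e(\tau+1)\delta\big)^{s-1}\le n^22^{-(s-1)}.
\]
This is $o(1)$ for $s=s^*$. A chain of excess at least $7$ has weight at least $n^{7/3}$, so the expected number of those is $O(n^{-1/3})$.
\end{proof}

\subsection{Counting copies in small sets}

The next lemma is the main step. It holds for all sets simultaneously, so it applies to sets chosen by an adaptive algorithm.

\begin{lemma}\label{lem:count}
Whp, the following holds for every pattern $F$, position $i$, vertex $v\in V_i$, and sets $A_j\subseteq V_j$ for $j\ne i$. Let $f$ be the number of edges of $F$ not incident to $i$. Then the number of $F$-copies with $c_i=v$ and $c_j\in A_j$ for all $j\ne i$ is
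\[
\lesssim\ \frac{p^f}{L}\prod_{j\ne i}\max\big(|A_j|,\,n^{1-5.5/t}\big).
\]
\end{lemma}
\begin{proof}
Given $F$ and $i$, define $s$ by
\begin{equation}\label{eq:s}
s^{t-2}p^f/L=n^{-1100/t}.
\end{equation}
Since $\tau-7t\le f\le\tau-6t$, \eqref{eq:params} gives $n^6\lesssim(n/s)^{t-2}\lesssim n^7$. Therefore
\begin{equation}\label{eq:srange}
p^{-t}\le n^{1-8/t}\le s\le n^{1-5.5/t}.
\end{equation}
Say that $U\subseteq V\setminus V_i$ \emph{spans} an $F$-copy $c$ if $c_i=v$ and $c\subseteq U\cup\{v\}$. Put $\Delta=t!\,2^{t^2}$.

\begin{claim}\label{clm:sparse}
Whp, for all $F,i,v$, every $U$ of size at most $s$ spans at most $\Delta|U|$ copies.
\end{claim}

We first deduce the lemma. Let $z_j=\max(|A_j|,n^{1-5.5/t})\ge s$. Split $A_j$ into at most $3tz_j/s$ pieces of size at most $s/t$. Each choice of one piece per position spans at most $\Delta s$ copies. The total is at most $\Delta(3t)^ts^{-(t-2)}\prod_jz_j$, and~\eqref{eq:s} gives the stated bound.
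\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:sparse}]
Fix $F,i,v$ and a linear order on $V$. A \emph{witness of size $k$} consists of a $k$-set $U\subseteq V\setminus V_i$, vertices $a_1<\dots<a_\ell$ of $U$, where $\ell=\lceil k/136\rceil$, and copies $c^1,\dots,c^\ell$ spanned by $U$, such that
\[
a_h\in c^h\setminus(c^1\cup\dots\cup c^{h-1})\qquad\text{for all }h.
\]

\noindent\emph{A violation gives a witness.}
Assume the conclusion of Lemma~\ref{lem:overlap}. Let $U$ be a minimal violating set and put $k=|U|$. By minimality, every $a\in U$ lies in more than $\Delta$ spanned copies. Remove $a$ and $v$ from these copies. By Fact~\ref{fact:sunflower}, the resulting sets contain a sunflower with $2^t$ petals. Its kernel together with $a$ has fewer than $34$ vertices, by Lemma~\ref{lem:overlap}.

Let $U_0$ be a uniformly random subset of $U$. Call $a$ \emph{good} if $a\notin U_0$ and some petal of its sunflower lies in $U_0$. The petals are disjoint, so this has probability at least $\frac12\big(1-(1-2^{-t})^{2^t}\big)\ge\frac14$. Fix $U_0$ with at least $k/4$ good vertices.

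Scan the good vertices in increasing order. Whenever the current vertex lies in no copy selected so far, select a copy from its sunflower whose petal is in $U_0$. Each selected copy contains at most $34$ good vertices, since $U_0$ has none. So at least $k/136$ copies are selected, and the first $\ell$ of them form a witness.

\smallskip\noindent\emph{Witnesses are unlikely.}
There are at most $(2etn/k)^k$ choices of $U$ and $a_1,\dots,a_\ell$. Fix them, and choose the tuples $c^1,\dots,c^\ell$ in order. For $c^h$, let $J_h$ be the set of edges $jj'$ of $F$, not incident to $i$, for which $c^h_jc^h_{j'}$ lies in an earlier tuple. By Fact~\ref{fact:fresh}, all the tuples are $F$-copies with probability at most $\prod_h(p^{f-|J_h|}/L)$.

We count the choices of $c^h$ with $J_h=J$, given the earlier tuples. The vertices $v$ and $a_h$ are fixed, which leaves $t-2$ free positions. Every edge of $J$ joins two free positions, because $a_h$ is new. The projection to two free positions has at most $k^2$ values. For an edge of $J$, it has at most $\ell\le k$ values. By Fact~\ref{fact:shearer}, there are at most $k^{t-2-|J|/(t-3)}\le k^{t-2-|J|/t}$ choices.

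Summing over $J$, each step contributes a factor of at most
\[
\frac{2^\tau k^{t-2}}{L}\max(p,k^{-1/t})^f
\le2^\tau n^{-1100/t}(k/s)^{t-2-f/t}
\le2^\tau n^{-1100/t}(k/s)^{t/2}.
\]
Here we used~\eqref{eq:s} and the bound $\max(p,k^{-1/t})\le p(s/k)^{1/t}$, which follows from $k\le s$ and $s\ge p^{-t}$. Also, by~\eqref{eq:srange},
\[
(2etn/k)^k\le\big((2et)^{136}\,n^{1088/t}(s/k)^{136}\big)^\ell.
\]
Thus the expected number of witnesses of size $k$ is at most
\[
\big(n^{-1/t}(k/s)^{t/4}\big)^\ell.
\]
This is at most $n^{-3}$: use the second factor if $k\le\sqrt n$, and the first factor with $\ell\ge\sqrt n/136$ otherwise. A union bound over the $O_t(n^2)$ choices of $F,i,v,k$ proves the claim.
\end{proof}

Lemma~\ref{lem:count} ignores the coins at the \emph{root} $v$. We now account for them and sum over all roots.

\begin{lemma}\label{lem:sum}
Whp, the following holds for every pattern $F$, position $i$, and numbers $y_j\ge n^{-4.5/t}$ for $j\ne i$. Suppose each position $j\ne i$ has a constraint of one of two types:
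\begin{enumerate}[label=(\Roman*),noitemsep]
\item $c_j\in S_j$, where $S_j\subseteq V_j$ and $|S_j|\le y_jn$;
\item $c_j\in S_j(c_i)$, where $ij\in F$ and $|S_j(v)|\le py_jn$ for every $v\in V_i$.
\end{enumerate}
Then the number of $F$-copies satisfying all the constraints is $\lesssim n^8\prod_{j\ne i}y_j$.
\end{lemma}
\begin{proof}
First, whp every $S\subseteq V$ with $|S|\ge\sqrt n$ has fewer than $r=\lceil n^{2/t}\rceil$ vertices that send more than $2p|S|$ open pairs into it. Indeed, a set $R$ of $r$ such vertices would send at least $1.5pr|S|$ open pairs into $S\setminus R$. By Fact~\ref{fact:chernoff}, this has probability at most $\exp(-pr|S|/10)$. Since $pr\ge n^{1/t}$, we can take a union bound over the at most $(tn)^{2|S|}$ choices of $R$ and $S$ for each size of $S$.

Enlarge each type (I) set to size at least $\sqrt n$ if necessary. Call $v$ \emph{exceptional} if it sends more than $2p|S_j|$ open pairs into one of these sets. There are at most $tr$ exceptional vertices.

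If the root $v$ is not exceptional, then $c_j$ lies in a set of size at most $2py_jn$ when $ij\in F$, and at most $y_jn$ otherwise. These bounds are at least $n^{1-5.5/t}$. By Lemma~\ref{lem:count} and~\eqref{eq:params}, the number of copies with this root is
\[
\lesssim\frac{n^{t-1}p^{\tau-6t}}L\prod_jy_j\lesssim n^7\prod_jy_j.
\]
For an exceptional root we use the bound $y_jn$ at every position, which loses a factor of at most $p^{-t}\le n$. Summing over the roots of both kinds proves the lemma.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first show that it is hard to examine most of a clique of $\Gamma$ in a simple game. We then simulate testers within this game.

\subsection{A probing game}

Let $b=\lceil t\omega pn/\log^2n\rceil$. For every ordered pair of distinct vertices, choose $h_v(u)\in[b]$ uniformly and independently of everything else. The $k$th \emph{bucket} of $v$ is $\{u:h_v(u)=k\}$.

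A player knows all labels and buckets and may use private randomness, but does not know the coins. There are two moves.
\begin{itemize}[noitemsep]
\item A \emph{pair move} reveals the coin of one chosen pair.
\item A \emph{bucket move} chooses a vertex $v$. The $k$th bucket move at $v$ reveals the coins of all pairs $vu$ with $u$ in the $k$th bucket of $v$.
\end{itemize}
The player \emph{wins} if at least $\tau-6t$ pairs of some clique of $\Gamma$ are revealed.

\begin{theorem}\label{thm:game}
There is an absolute constant $C_1$ such that, with $\alpha=n^{-2/t-C_1/t^2}$, every player who makes at most $q=\alpha^2n^2$ moves wins with probability $o(1)$.
\end{theorem}
\begin{proof}
We choose $C_1$ at the end and assume $t\ge10C_1$, so that
\[
n^{-2.1/t}\le\alpha\le n^{-2/t}.
\]
Until the last step we use only these bounds on $\alpha$. Hence no hidden constant depends on $C_1$.

Let $\theta=n^{-1/(2t)}$. Call a pair $uv$ \emph{early} if $h_v(u)\le\theta b$ or $h_u(v)\le\theta b$. Call a tuple \emph{ordinary} if it has fewer than $5t$ early pairs. The expected number of cliques that are not ordinary is at most $\mu2^\tau(2\theta)^{5t}=o(1)$.

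At the end of the game, call a vertex a \emph{hub} if it received more than $\theta b$ bucket moves. By~\eqref{eq:params}, the number of hubs is at most
\begin{equation}\label{eq:hubs}
q/(\theta b)\le n^{1-2.4/t}.
\end{equation}
Let $Q$ be the graph of pairs first revealed by a pair move. It has at most $q$ edges. Every revealed pair between two non-hubs is early or lies in $Q$.

The coin of a pair is fresh when the pair enters $Q$. Apply Fact~\ref{fact:chernoff} to the first $k$ such coins at $v$, for all $k$ and $v$. This shows that whp
\begin{equation}\label{eq:open}
\text{every $v$ lies in at most }2p\deg_Q(v)+\log^2n\text{ open pairs of }Q.
\end{equation}

Regard the coins in a bucket move as being revealed one at a time. An ordinary candidate is \emph{reached} at the moment when exactly $\tau-6t$ of its pairs have been revealed, provided that all of these are open.

\begin{claim}\label{clm:reached}
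Whp, the number of reached candidates is $\lesssim n^8\alpha^t$.
\end{claim}
\begin{proof}
Assume~\eqref{eq:open} and the conclusion of Lemma~\ref{lem:sum}. A reached candidate $c$ is an $F$-copy, where $F$ records its first $\tau-6t$ revealed pairs. Let $T$ be the set of positions at which $c$ has a non-hub. We may fix $F$ and $T$, since they have $O_t(1)$ possible values.

\smallskip\noindent\emph{Case 1: $|T|\le t/10$.}
Choose any root position. By~\eqref{eq:hubs}, at least $0.9t-1$ other positions have a type (I) constraint with $y_j=n^{-2.4/t}$. Take $S_j=V_j$ and $y_j=1$ at the rest. Then $\prod_jy_j\lesssim n^{-2.16}\le\alpha^t$, and Lemma~\ref{lem:sum} applies.

\smallskip\noindent\emph{Case 2: $|T|>t/10$.}
Call a pair $jj'$ of positions in $T$ \emph{probed} if $jj'\in F$ and $c_jc_{j'}\in Q$. At most $11t$ pairs in $T$ are unprobed, since $6t$ pairs are outside $F$ and fewer than $5t$ are early. Call a position of $T$ \emph{full} if it lies in at most $|T|/4$ unprobed pairs. At most $22t/(|T|/4)\le880$ positions of $T$ are not full.

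As in clique listing~\cite{CN85}, we root the count at a vertex of small degree. Let $i$ be a full position that minimizes $\deg_Q(c_i)$, and let $D$ be the power of two with $D\le\deg_Q(c_i)<2D$. Put $r=\lfloor(|T|-881)/2\rfloor$. At least $3|T|/4-881\ge r$ full positions form probed pairs with $i$. Choose a set $I$ of $r$ of them, and a set $I'$ of $r$ full positions outside $I\cup\{i\}$. We may fix $i,D,I,I'$, since they have $O_t(\log n)$ possible values.

Let $y=\max(D/n,\alpha^2)\le t$. The candidate satisfies the following constraints.
\begin{itemize}[noitemsep]
\item For $j\in I$, the vertex $c_j$ is joined to $c_i$ by an open pair of $Q$. By~\eqref{eq:open}, this is a type (II) constraint with $y_j=5y$. (For roots of $Q$-degree at least $2D$, use the empty set.)
\item For $j\in I'$, we have $\deg_Q(c_j)\ge D$. At most $\min(n,2q/D)\le2\alpha^2n/y$ vertices of $V_j$ qualify. This is a type (I) constraint with $y_j=2t\alpha^2/y$.
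\item For $j\notin T$, the vertex $c_j$ is a hub. By~\eqref{eq:hubs}, this is a type (I) constraint with $y_j=\alpha$.
\item At the at most $882$ remaining non-root positions, take $S_j=V_j$ and $y_j=1$.
\end{itemize}
Every $y_j$ is at least $\alpha^2\ge n^{-4.5/t}$. The powers of $y$ cancel between $I$ and $I'$, so $\prod_jy_j=O_t(\alpha^{t-883})\lesssim\alpha^t$. Lemma~\ref{lem:sum} completes the proof.
\end{proof}

Let $Y=n^{8+O(1/t)}\alpha^t$ be the bound in Claim~\ref{clm:reached}. Number the candidates in the order in which they are reached, breaking ties by a fixed rule. When the $k$th candidate is reached, its identity is determined by the history, and its other $6t$ coins are unrevealed. It is therefore a clique with conditional probability $p^{6t}$.

If the player wins, then some clique is not ordinary, or more than $Y$ candidates are reached, or one of the first $Y$ reached candidates is a clique. Hence
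\[
\Pr[\text{win}]\le o(1)+Yp^{6t}\le o(1)+n^{2+O(1/t)}\alpha^t=o(1)+n^{(O(1)-C_1)/t}.
\]
This is $o(1)$ for a large enough absolute constant $C_1$.
\end{proof}

\subsection{From the game to testing}

\noindent\textbf{Making the graph regular.}
We pad the graph so that degree queries reveal nothing. Let $\Lambda=\lceil2\log^2n\rceil$ and $d=b\Lambda$. Then $d=\Theta(t\omega pn)$ and $2d<n$. Given the label of $v$, the number of its $\Gamma$-neighbors in one bucket is binomial with mean at most $\log^2n$. So whp no bucket \emph{overflows}, that is, contains more than $\Lambda$ of them.

Assume this, and let $G_0$ be a spanning subgraph of $\Gamma$. Give each $v\in V$ the \emph{slots} $(v,\sigma)$ for $\sigma\in[d]$, divided into $b$ groups of size $\Lambda$. The $G_0$-neighbors of $v$ in bucket $k$ fill the first slots of group $k$, in increasing order. The other slots are empty.

The padded graph $G$ has four vertices $v^0,v^1,\bar v^0,\bar v^1$ for each $v\in V$. Identify each class with $\mathbb Z_n$. For a slot $(v,\sigma)$, let
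\[
a=\overline{(v+\sigma)}{}^{\,0},\qquad a'=\overline{(v+2\sigma)}{}^{\,1},
\]
where addition is within the class of $v$. The slot determines the $\sigma$th neighbors of $v^0,v^1,a,a'$ as follows.
\begin{itemize}[noitemsep]
\item If the slot holds $u$, these neighbors are $u^0,u^1,a',a$, respectively.
\item If the slot is empty, they are $a,a',v^0,v^1$, respectively.
\end{itemize}

\begin{lemma}\label{lem:pad}
The graph $G$ is simple and $d$-regular. Its cliques are exactly those in its two copies of $G_0$. Each query to $G$ can be answered by inspecting at most one slot or one pair of $G_0$.
\end{lemma}
\begin{proof}
Every position in every adjacency list is assigned by exactly one slot, and adjacency is symmetric. Since $2d<n$, different positions in a list hold different vertices. For $v\in V_i$, the neighbors of $\bar v^0$ lie in $\{u^0,\bar u^1:u\in V_i\}$, which is an independent set. The same holds with $0$ and $1$ exchanged. So no barred vertex lies in a triangle.

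Degree queries always return $d$. A neighbor query inspects one slot, and a random edge is a neighbor query at a uniform vertex and index. A pair query on two unbarred vertices needs at most one pair of $G_0$. A pair involving a barred vertex can be made an edge by at most one slot, and the pair determines that slot.
\end{proof}

\noindent\textbf{The two distributions.}
Let $\cE$ be the event that no bucket overflows and that the conclusions of Lemma~\ref{lem:cliques} hold. Then $\Pr[\cE]\ge0.9$. On $\cE$, choose the sets $P(c)$ as a function of $\Gamma$. Give each pair a \emph{bit}, and let $G_0$ consist of the edges of $\Gamma$ whose bit is $1$.
\begin{itemize}[noitemsep]
\item In the NO case, the bits are independent and uniform.
\item In the YES case, they are uniform subject to each $P(c)$ containing an odd number of zeros.
\end{itemize}
The YES constraints are consistent, because the sets $P(c)$ are nonempty and disjoint. In both cases the input is the padded graph $G$.

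\begin{claim}\label{clm:far}
On $\cE$, the YES input is $K_t$-free, and the NO input is whp $\eps_t$-far from $K_t$-free, for some $\eps_t=2^{-O(t^2)}$.
\end{claim}
\begin{proof}
In the YES case, every clique of $\Gamma$ loses an edge. In the NO case, at least $\mu/3$ edge-disjoint cliques each survive independently with probability $2^{-\tau}$. Whp at least $2^{-\tau}\mu/4$ survive. The graph $G$ has $2tnd=O(t^4\mu)$ edges.
\end{proof}

\begin{lemma}\label{lem:final}
No $\eps_t$-tester for these inputs makes at most $q=n^{2-4/t-2C_1/t^2}$ queries.
\end{lemma}
\begin{proof}
We simulate the tester using Lemma~\ref{lem:pad}, with one change. The $k$th distinct group of $v$ that the tester accesses is filled from the $k$th bucket of $v$, whatever the index of that group.

This change does not affect the distribution of the answers. To see this, condition on $\Gamma$, on $G_0$, and on the multiset of buckets of each vertex. These determine $\cE$, and the buckets of each vertex are still in an independent, uniformly random order. With or without the change, a newly accessed group receives a uniformly random unused bucket.

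Each query now costs at most one move of the game, and the simulation reads only the bits of revealed pairs. It stops if it meets an overflow. In the NO case the bits are independent of the coins, so the simulation is a legal strategy for the player.

Fix labels, coins and buckets in $\cE$, and fix the tester's randomness, including that used for edge samples. In both cases, a newly read bit is uniform given the earlier ones, unless it is the last unread bit of some $P(c)$. We can thus couple the YES and NO runs so that they agree unless the NO run reveals all of some $P(c)$. Since $|P(c)|\ge\tau-28\ge\tau-6t$, that would win the game. By Theorem~\ref{thm:game},
\[
\big|\Pr\nolimits_{\rm YES}[\cE\text{ and accept}]-\Pr\nolimits_{\rm NO}[\cE\text{ and accept}]\big|=o(1).
\]
By Claim~\ref{clm:far}, a correct tester makes this difference at least $\Pr[\cE]/3-o(1)$, a contradiction.
\end{proof}

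\begin{proof}[Proof of Theorems~\ref{thm:n}(b) and~\ref{thm:m}(b)]
Write $N$ for the number of vertices in the theorem statements. Adding isolated vertices does not affect Lemma~\ref{lem:final}. Taking $n=\lfloor N/4t\rfloor$ gives Theorem~\ref{thm:n}(b).

All inputs with class size $n$ have the same number of edges, namely
\[
m(n)=2tnd=n^{2-1/t+9/t^2+O(t^{-3})}\ge(4tn)^{2-1/t}.
\]
Given a large $m\le N^{2-1/t}$, take the largest $n$ with $m(n)\le m$. Then $4tn\le N$, so we can pad to $N$ vertices. Also $m<m(n+1)=n^{2-1/t+O(1/t^2)}$. Since
\[
\frac{2-4/t-O(1/t^2)}{2-1/t+O(1/t^2)}\ge1-\frac3{2t}-O(t^{-2}),
\]
Lemma~\ref{lem:final} gives Theorem~\ref{thm:m}(b).
\end{proof}

\appendix
\section{The Behrend-type label graph}\label{app:labels}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Choose an integer $B$ with $(B/2t)^\eta\ge(6t)^t$, and let
\[
\Omega=\{a\in\{-B,\dots,B\}^t:\ a_1+\dots+a_t=0\}.
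\]
Choosing the first $t-1$ entries with absolute value at most $B/t$ shows that $|\Omega|\ge(B/t)^{t-1}$. For a large integer $r$, put $M=r|\Omega|$. Let $A$ be a $t\times M$ matrix in which each element of $\Omega$ occurs as a column $r$ times.

Let $\cL$ be the set of rearrangements of the first row of $A$. Make $x$ and $y$ adjacent if $(x,y)$ arises from the first two rows by a common permutation of the columns. The set $\Omega$ is invariant under permuting coordinates, so every ordered pair of distinct rows arises in this way. In particular, adjacency is symmetric and the rows of $A$ are pairwise adjacent.

Column permutations are automorphisms of this graph. They act transitively on its vertices and on its ordered edges, which gives (a) and (b). Any $t$ pairwise adjacent vectors have the same norms and inner products as the rows of $A$. Their sum therefore has the same norm as the sum of the rows, which is zero. This proves (c), and hence $\kappa\le1/L$.

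The number of ordered cliques is $\omega\kappa L^t$. Each distinct rearrangement of the columns of $A$ gives one. So for large $r$,
\[
L^{t-1}\ge\omega\kappa L^t\ge\frac{M!}{(r!)^{|\Omega|}}\ge\frac{|\Omega|^M}{(M+1)^{|\Omega|}}\ge(B/2t)^{(t-1)M}.
\]
Thus $L\ge(B/2t)^M$. Since also $L\le(3B)^M$, we get $\omega\kappa L\ge(6t)^{-tM}\ge L^{-\eta}$. Both $\omega$ and $\kappa L$ are at most $1$, so (d) follows.

Finally, $L$ is a multinomial coefficient with numerator $M!$. Increasing $r$ by one multiplies its numerator by at most $(2M)^{|\Omega|}$ and its denominator by at least $r^{|\Omega|}$. Hence $L$ grows by a factor of at most $(2|\Omega|)^{|\Omega|}$. For large $X$, the least $r$ with $L\ge X$ therefore gives $L=O_{t,\eta}(X)$.
\end{proof}

\end{document}
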